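\documentclass{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Suc}{\mathsf{Succ}}
\newcommand{\HAomega}{\mathbf{HA}^\omega}
\newcommand{\level}[1]{\mathrm{level}(#1)}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\monus}{\mathbin{\dot{-}}}

\begin{document}

\title[A Local Proof of the Bar Recursion Closure Theorem]{A Local Proof of Schwichtenberg's \\ Bar Recursion Closure Theorem}
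\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwichtenberg proved that Spector's bar recursion of type levels $0$ and $1$ does not lead out of System $\T$ when its data are $\T$-definable. Oliva and Steila gave an explicit construction, for which only the stopping functional $Y$ has to be definable. They build a bar that secures $Y$, define recursion over that bar, and then convert this recursion into Spector's. We give a shorter proof without these intermediate stages. The bar recursor is the continuation-passing translation of $Y$ applied to two explicit arguments, and its defining equation is verified in $\HAomega$ at one finite sequence at a time. No bars, trees, continuity or choice are used, and both type levels are treated together. If $Y$ is in $\T_i$, the resulting definition of $\BR^{\tau,\sigma}$ for $Y$ is in $\T_{i+\max\{1+\level{\tau},\level{\sigma}\}+1}$, one level below the bound of Oliva and Steila.
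\end{abstract}

\maketitle

\section{Introduction}

G\"odel's System $\T$ \cite{Goedel} provides the functionals needed to interpret arithmetic. To interpret analysis, Spector \cite{Spector} added the schema of bar recursion
\begin{equation} \label{eq-spector}
\BR^{\tau,\sigma}(G,H,Y)(s) =
\begin{cases}
G(s) & \text{if } Y(\hat s) < |s| \\
H(s)(\lambda x^\tau . \BR^{\tau,\sigma}(G,H,Y)(s*x)) & \text{otherwise.}
\end{cases}
\end{equation}
Here $s \colon \tau^*$ is a finite sequence and $\hat s$ is $s$ padded with zeros, while $G \colon \tau^* \to \sigma$, $H \colon \tau^* \to (\tau \to \sigma) \to \sigma$ and $Y \colon \tau^\NN \to \NN$.

This schema is much stronger than $\T$. Nevertheless, Schwichtenberg \cite{Schwichtenberg} showed, by means of infinite terms and ordinal recursion, that $\BR^{\tau,\sigma}(G,H,Y)$ is $\T$-definable whenever $G$, $H$ and $Y$ are, provided that $\level{\tau} \leq 1$. Oliva and Steila \cite{OS} replaced his argument by a syntactic translation. Their theorem is stronger in three respects: the defining term is uniform in $G$ and $H$, it is verified in $\HAomega$, and for $\tau = \NN$ and $Y$ in the fragment $\T_i$ it belongs to $\T_{i+\max\{1,\level{\sigma}\}+2}$.

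Their proof attaches to each numerical term a bar, that is, a decidable monotone set of finite sequences meeting every infinite path. The bar \emph{secures} the term, meaning that each of its members determines the value of the term. A ``general bar recursor'' for this bar is constructed by induction on terms, and a second theorem turns it into a solution of (\ref{eq-spector}).

In this paper we prove the same result, with a smaller bound, by solving (\ref{eq-spector}) directly. The construction is to run $Y$ on a sequence that is not yet known. Whenever $Y$ asks for the entry at position $n$, we unfold (\ref{eq-spector}) until the current sequence has such an entry, and pass it to $Y$. When $Y$ returns a value $n$, we again unfold until the length exceeds $n$, and then return $G$. The simplification comes from checking the equation at a \emph{single, fixed} $s$. If the run ever has to wait for a position outside $s$, the equation at $s$ holds by construction, whatever happens afterwards. If it never does, then $Y(\hat s) < |s|$ and the result is $G(s)$, as required. So only the run of $Y$ on $\hat s$ matters, and nothing has to be known about the tree of all runs.

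The proof has two parts. Section \ref{sec-local} defines the waiting operator and proves one lemma about it. Section \ref{sec-main} defines the continuation-passing translation, proves its correctness, and combines the two lemmas into Theorem \ref{thm-main}. The material after that theorem is not needed for it. In particular, Section \ref{sec-bars} shows that the securing bars of \cite{OS} can be recovered afterwards.

\subsection{Spector's bar recursion}

Finite types are built from $\NN$ and $\to$, with $\level{\NN} = 0$ and $\level{\rho \to \eta} = \max\{\level{\rho}+1, \level{\eta}\}$. We regard sequence types as coded in the usual way, with $\level{\tau^*} = \level{\tau}$. A type of level at most $1$ thus has the form
\[
\tau = \underbrace{\NN \to \dots \to \NN}_{p} \to \NN \qquad (p \geq 0).
\]
The terms of $\T$ are the typed $\lambda$-terms over the constants $0$, $\Suc$ and $\Rec^\rho$, where
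\[
\Rec^\rho(a,b)(0) = a, \qquad \Rec^\rho(a,b)(n+1) = b(n)(\Rec^\rho(a,b)(n)).
\]
A term is in $\T_i$ if it contains $\Rec^\rho$ only for $\level{\rho} \leq i$. We reason in Heyting arithmetic in all finite types, $\HAomega$. Equality at higher types is extensional; as in \cite{OS}, we need this to rewrite the function argument of $H$.

\begin{definition}
Let $Y \colon \tau^\NN \to \NN$ be a closed term of $\T$. A closed term $\xi$ is a \emph{bar recursor for $Y$} (with values in $\sigma$) if $\HAomega$ proves that, for all $G$, $H$ and $s$, equation (\ref{eq-spector}) holds with $\xi(G,H)$ in place of $\BR^{\tau,\sigma}(G,H,Y)$.
\end{definition}

\begin{remark}[Related work]
The closest earlier work is \cite{OS}. Our operators $F$ and $W$ are adapted from their $\mathcal{H}^t$, their bar recursor $\Psi$ for constant $Y$, and their translation of the variable $\alpha$. Xu \cite{Xu20,Xu26} streamlined their induction on terms by making it an instance of a general monadic translation. That instance still produces a securing bar and a general bar recursor, to which \cite[Theorem 2.4]{OS} is then applied. Kawai \cite{Kawai} obtains closure at the lowest type from a theorem that provides $Y$ with a neighbourhood function admitting bar induction.

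The tools of Section \ref{sec-main} are standard. The translation is Xu's, taken at the continuation monad, and is the term version of the negative translation with $\bot$ replaced by a parameter, as in Friedman \cite{Friedman}. Applying a translated term to a generic sequence follows Coquand and Jaber \cite{CJ} and Escard\'o \cite{Escardo}. For $\tau = \NN$ the result is essentially the Church-encoded dialogue tree of \cite{EPRT}. Defining a logical relation by testing against continuations is familiar from Krivine's realizability \cite{Krivine} and from $\top\top$-lifting \cite{LS}. What we have not found elsewhere is the observation that a single instance of (\ref{eq-spector}) can serve as the test. This is what removes the bars.
\end{remark}

\begin{notation}
We use the following conventions.
\begin{itemize}
\item $\tau^\NN$ is $\NN \to \tau$, and $\vec u$ is a possibly empty list of arguments.
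\item $|s|$ is the length of $s$, and $*$ denotes both appending and concatenation.
\item $n \monus j$ is cut-off subtraction.
\item For $F \colon \rho \to \rho$, the $d$-th iterate is $F^d(f) \eqdef \Rec^\rho(f, \lambda j. F)(d)$.
\end{itemize}
\end{notation}

\section{Local Solutions}
\label{sec-local}

Fix $Y$, $G$ and $H$, and let $R \eqdef \tau^* \to \sigma$. The right-hand side of (\ref{eq-spector}) is given by the operator $F \colon R \to R$,
\[
F(f)(s) \eqdef
\begin{cases}
G(s) & \text{if } Y(\hat s) < |s| \\
H(s)(\lambda x . f(s*x)) & \text{otherwise.}
\end{cases}
\]
It consults $f$ only at the immediate extensions of $s$:
\begin{equation} \label{eq-local}
\forall x\, \big(f(s*x) = g(s*x)\big) \;\to\; F(f)(s) = F(g)(s).
\end{equation}

\begin{definition}
We say that $f \colon R$ is a \emph{solution at $s$}, written $P_s(f)$, if $f(s) = F(f)(s)$.
\end{definition}

Our goal is an $f$ that is a solution at every $s$. The next operator unfolds the recursion until position $n$ has been filled, and then continues with $h$ applied to the entry found there.

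\begin{definition}
For $n \colon \NN$ and $h \colon \tau \to R$, define $W(n)(h) \colon R$ by
\[
W(n)(h)(s) \eqdef F^{(n+1) \monus |s|}\big(\lambda s' . h(\widehat{s'}(n))(s')\big)(s).
\]
\end{definition}

\begin{lemma}[$\HAomega$] \label{lem-wait}
If $|s| \leq n$, or if $P_s(h(\hat s(n)))$, then $P_s(W(n)(h))$.
\end{lemma}

\begin{proof}
Write $w = W(n)(h)$ and $f = \lambda s' . h(\widehat{s'}(n))(s')$.

Suppose $|s| \leq n$, and let $d = n - |s|$. Then $w(s*x) = F^d(f)(s*x)$ for all $x$, and so
\[
w(s) = F(F^d(f))(s) \stackrel{(\ref{eq-local})}{=} F(w)(s).
\]

Suppose $n < |s|$, so that $g = h(\hat s(n))$ is a solution at $s$. The exponent in the definition of $W$ is $0$ both at $s$ and at every $s*x$, and $\widehat{s*x}(n) = \hat s(n)$. Hence $w$ agrees with $g$ at $s$ and at every $s*x$, and so
\[
w(s) = g(s) = F(g)(s) \stackrel{(\ref{eq-local})}{=} F(w)(s). \qedhere
\]
\end{proof}

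\section{Main Result}
\label{sec-main}

It remains to make $Y$ call $W$ whenever it reads its argument. From now on $\tau$ has level at most $1$ and takes $p \geq 0$ numerical arguments.

\subsection{Translation}

Fix a type $A$ of answers. In the main theorem $A$ will be $R$.

\begin{definition} \label{def-circ}
Types are translated by
\[
\NN^\circ \eqdef (\NN \to A) \to A, \qquad (\rho \to \eta)^\circ \eqdef \rho^\circ \to \eta^\circ.
\]
Thus an element of $\rho^\circ$ takes translated arguments $\vec u$, then a continuation $k \colon \NN \to A$, and returns an answer. For $n \colon \NN$ and $e \colon \NN \to \rho^\circ$, define $[n] \colon \NN^\circ$ and $e^\sharp \colon \NN^\circ \to \rho^\circ$ by
\[
[n] \eqdef \lambda k . k(n), \qquad e^\sharp \eqdef \lambda m, \vec u, k . \, m\big(\lambda n . e(n)(\vec u)(k)\big).
\]
Assign to each variable $y \colon \rho$ a fresh variable $y^\circ \colon \rho^\circ$. A term $t \colon \rho$ is translated to $t^\circ \colon \rho^\circ$ by $(\lambda y . t)^\circ \eqdef \lambda y^\circ . t^\circ$, $(t_1 t_2)^\circ \eqdef t_1^\circ t_2^\circ$, and
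\[
0^\circ \eqdef [0], \qquad
\Suc^\circ \eqdef (\lambda n . [n+1])^\sharp, \qquad
(\Rec^\rho)^\circ \eqdef \lambda a, b . \big(\Rec^{\rho^\circ}(a, \lambda n . b([n]))\big)^\sharp.
\]
\end{definition}

\begin{definition}
For $q \colon \NN \to (\tau \to A) \to A$, the \emph{generic sequence} $\Omega_q \colon (\tau^\NN)^\circ$ is
\[
\Omega_q \eqdef \lambda m_0, \dots, m_p, k . \; m_0\Big(\lambda n_0 . \cdots m_p\big(\lambda n_p . \, q(n_0)(\lambda x^\tau . k(x(n_1, \dots, n_p)))\big) \cdots \Big).
\]
\end{definition}

So $\Omega_q$ evaluates its arguments to numbers, asks $q$ for the entry $x$ at position $n_0$, and applies $x$ to the remaining numbers. For $\tau = \NN$ it is just $\Omega_q(m)(k) = m(\lambda n . q(n)(k))$. This is where the restriction on $\tau$ is used: all the arguments of $x$ must be numbers.

\subsection{Verification}

The next lemma says that if $q$ answers like $\alpha$, as far as a predicate $P$ can tell, then $Y^\circ(\Omega_q)$ returns $Y(\alpha)$, as far as $P$ can tell.

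\begin{lemma}[$\HAomega$] \label{lem-cps}
Let $Y \colon \tau^\NN \to \NN$ be a closed term of $\T$, and let $P(f^A)$ be any formula, possibly with parameters. Suppose that $\alpha \colon \tau^\NN$ and $q$ satisfy
\begin{equation} \label{eq-q}
\forall n, h \, \big( P(h(\alpha(n))) \to P(q(n)(h)) \big).
\end{equation}
Then $P(k(Y(\alpha)))$ implies $P(Y^\circ(\Omega_q)(k))$, for every $k \colon \NN \to A$.
\end{lemma}

\begin{proof}
Define relations $\sim_\rho$ between $\rho^\circ$ and $\rho$ by
\begin{align*}
m \sim_\NN n \;&\eqdef\; \forall k \, \big( P(k(n)) \to P(m(k)) \big), \\
e \sim_{\rho \to \eta} e' \;&\eqdef\; \forall u, v \, \big( u \sim_\rho v \to e(u) \sim_\eta e'(v) \big).
\end{align*}
We have to show $Y^\circ(\Omega_q) \sim Y(\alpha)$. Clearly $[n] \sim n$. Moreover,
\begin{equation} \label{eq-sharp}
\forall n \, \big( e(n) \sim_\rho e'(n) \big) \;\to\; e^\sharp \sim_{\NN \to \rho} e'.
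\end{equation}
Indeed, assume the premise, and let $m \sim n$, $\vec u \sim \vec v$ and $P(k(e'(n)(\vec v)))$. The premise gives $P(e(n)(\vec u)(k))$. Applying $m \sim n$ to the continuation $\lambda j . e(j)(\vec u)(k)$ gives $P(e^\sharp(m)(\vec u)(k))$.

\smallskip
\noindent\textbf{Claim 1.} For every term $t$, if $y^\circ \sim y$ for all free variables $y$ of $t$, then $t^\circ \sim t$.

We use induction on $t$. Variables, abstractions and applications are immediate from the definition of $\sim$. The case of $0$ is $[0] \sim 0$, and that of $\Suc$ follows from $[n+1] \sim n+1$ and (\ref{eq-sharp}). For $\Rec^\rho$, let $a \sim a'$ and $b \sim b'$. Since $[n] \sim n$, induction on $n$ gives
\[
\Rec^{\rho^\circ}(a, \lambda j . b([j]))(n) \sim \Rec^\rho(a', b')(n),
\]
and (\ref{eq-sharp}) concludes.

\smallskip
\noindent\textbf{Claim 2.} $\Omega_q \sim \alpha$.

Let $m_j \sim n_j$ for $j = 0, \dots, p$, and assume $P(k(\alpha(n_0)(n_1, \dots, n_p)))$. By (\ref{eq-q}),
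\[
P\big(q(n_0)(\lambda x . k(x(n_1, \dots, n_p)))\big).
\]
Applying $m_p \sim n_p, \dots, m_0 \sim n_0$ in turn, we get $P(\Omega_q(m_0, \dots, m_p)(k))$.

\smallskip
Claim 1 gives $Y^\circ \sim Y$, and so $Y^\circ(\Omega_q) \sim Y(\alpha)$ by Claim 2.
\end{proof}

\begin{theorem} \label{thm-main}
Let $\level{\tau} \leq 1$, let $\sigma$ be any type, and let $Y \colon \tau^\NN \to \NN$ be a closed term of $\T_i$. Take $A = R$, and let $W$ be as in Section \ref{sec-local}. Then
\[
\mathsf{B}_Y \eqdef \lambda G, H . \; Y^\circ(\Omega_W)\big(\lambda n . W(n)(\lambda x . G)\big)
\]
is a bar recursor for $Y$. It is a term of $\T_{i+r+1}$, where $r = \max\{1 + \level{\tau}, \level{\sigma}\}$.
\end{theorem}

\begin{proof}
Fix $G$, $H$ and $s$. We apply Lemma \ref{lem-cps} with
\[
P = P_s, \qquad \alpha = \hat s, \qquad q = W, \qquad k = \lambda n . W(n)(\lambda x . G).
\]
Hypothesis (\ref{eq-q}) holds by Lemma \ref{lem-wait}. The same lemma gives $P_s(k(Y(\hat s)))$, because either $|s| \leq Y(\hat s)$, or else $F(G)(s) = G(s)$, which is $P_s(G)$. Therefore $P_s(\mathsf{B}_Y(G,H))$, and this is equation (\ref{eq-spector}) at $s$.

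For the bound, note that $\level{R} = r \geq 1$. So $\level{\NN^\circ} = r+1$, and $\level{\rho^\circ} = \level{\rho} + r + 1$ by induction on $\rho$. Hence $Y^\circ$ is in $\T_{i+r+1}$. The rest of $\mathsf{B}_Y$ is built from $Y$, the recursor $\Rec^R$, and basic operations on numbers and sequences, all of which are in $\T_{\max\{i,r\}}$.
\end{proof}

Applying $\mathsf{B}_Y$ to closed terms $G$ and $H$ gives Schwichtenberg's theorem. For $\tau = \NN$ our bound is $i + \max\{1, \level{\sigma}\} + 1$, one less than that of \cite[Corollary 3.5]{OS}.

\begin{remark}
The theorem also holds, with the same bound, if $Y$ has free variables of level at most $1$ (compare Kohlenbach \cite{Kohlenbach}). If $z$ is such a variable, with $l \geq 0$ arguments, substitute for $z^\circ$ the term
\[
\lambda m_1, \dots, m_l, k . \; m_1\big(\lambda n_1 . \cdots m_l(\lambda n_l . k(z(n_1, \dots, n_l))) \cdots\big).
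\]
It is related to $z$ by the argument of Claim 2, so Claim 1 still applies.
\end{remark}

\begin{remark}
For data in $\T_0$, Oliva and Steila reach $\T_3$ where Howard's ordinal analysis suggests $\T_1$. They tentatively attribute the gap to uniformity in $G$ and $H$ \cite[Remark 3.6]{OS}. In fact $\T_1$ can be reached uniformly. Our proof works with any translation of $\Rec^\NN$ that is related to $\Rec^\NN$, and we may take $\lambda a, b . (\lambda n, k . a(K_n))^\sharp$, where
\[
K_0 \eqdef k, \qquad K_{j+1} \eqdef \lambda c . \, b([n \monus (j+1)])([c])(K_j).
\]
To check this, let $a \sim a'$ and $b \sim b'$, put $c_j = \Rec^\NN(a',b')(j)$, and assume $P(k(c_n))$. Since $b([j])([c_j]) \sim c_{j+1}$ for all $j$, induction on $j \leq n$ gives $P(K_j(c_{n-j}))$. At $j = n$ this is $P(K_n(a'))$, whence $P(a(K_n))$. Thus $\lambda k . a(K_n) \sim c_n$, and (\ref{eq-sharp}) applies. The recursion defining $K_j$ has type $\NN \to R$, of level $r$. So every $Y$ in $\T_0$ has a bar recursor in $\T_r$, which is $\T_1$ when $\tau = \NN$ and $\level{\sigma} \leq 1$.
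\end{remark}

\subsection{Illustrative Example}

Let $\tau = \NN$ and $Y = \lambda \alpha . \Rec^\NN(0, \lambda j . \alpha)(\alpha(0))$, the example used in \cite{OS}. Write $U(k) = \lambda n . W(n)(k)$, so that $\Omega_W(m)(k) = m(U(k))$. By induction on $n$,
\[
\Rec^{\NN^\circ}([0], \lambda j . \Omega_W)(n)(k) = U^n(k)(0),
\]
and hence $Y^\circ(\Omega_W)(k) = U(\lambda n . U^n(k)(0))(0)$. The continuation in Theorem \ref{thm-main} is $U(\lambda x . G)$, so the bar recursor for $Y$ is
\[
\mathsf{B}_Y(G,H) = U\big(\lambda n . U^{n+1}(\lambda x . G)(0)\big)(0).
\]

\subsection{Recovering the securing bars}
\label{sec-bars}

On the way to the closure theorem, \cite[Theorem 3.4]{OS} uses countable choice to obtain a securing bar with a $\T$-definable general bar recursor. We did not need these, but their existence follows from the results above, without choice.

\begin{corollary}
Let $\level{\tau} \leq 1$, let $\sigma$ be any type, and let $Y \colon \tau^\NN \to \NN$ be a closed term of $\T$. There are a decidable predicate $S$ on $\tau^*$ and a closed term $\Delta$ of $\T$ such that $\HAomega$ proves:
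\begin{enumerate}
\item[(i)] every $\alpha \colon \tau^\NN$ has an initial segment in $S$;
\item[(ii)] if $S(s)$, then $S(s*s')$ for all $s'$, and $\lambda \beta . Y(s*\beta)$ is constant;
\item[(iii)] $\Delta(G,H)(s)$ equals $G(s)$ if $S(s)$, and $H(s)(\lambda x . \Delta(G,H)(s*x))$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Translate $Y$ with the answer type $A = \tau^\NN \to \NN$, and put
\[
q(n)(h) \eqdef \lambda \beta . (2n+1) \cdot h(\beta(n))(\beta), \qquad
M \eqdef Y^\circ(\Omega_q)(\lambda n, \beta . 2^n).
\]
Fix $\alpha$. Let $P(f)$ say that $f(\alpha)$ is an odd multiple of $2^{Y(\alpha)}$, and that $f(\beta) = f(\alpha)$ whenever $\beta$ agrees with $\alpha$ at all positions $\leq f(\alpha)$. Clearly $P(\lambda \beta . 2^{Y(\alpha)})$.

To check (\ref{eq-q}), assume $P(g)$ for $g = h(\alpha(n))$, and let $f = q(n)(h)$. Then $f(\alpha) = (2n+1) \cdot g(\alpha)$ is an odd multiple of $2^{Y(\alpha)}$, and it is at least $n$ and at least $g(\alpha)$. If $\beta$ agrees with $\alpha$ up to $f(\alpha)$, we therefore have $f(\beta) = (2n+1) \cdot g(\beta) = f(\alpha)$.

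By Lemma \ref{lem-cps}, $P(M)$ holds for every $\alpha$. That is, $Y(\alpha)$ is the exponent of $2$ in $M(\alpha)$, and $M(\beta) = M(\alpha)$ whenever $\beta$ agrees with $\alpha$ up to $M(\alpha)$. Define $S(s)$ to be $M(\hat s) < |s|$. The initial segment of $\alpha$ of length $M(\alpha)+1$ is in $S$, which gives (i). If $S(s)$, then $M(s*\beta) = M(\hat s)$ for all $\beta$, which gives (ii). Finally, (iii) is Spector's equation for $M$, so by Theorem \ref{thm-main} we can take $\Delta = \mathsf{B}_M$.
\end{proof}

\end{document}
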